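\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Symmetries of graph Hamiltonians in the Racah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Summing the generators $C_{ij}$ of the higher rank Racah algebra over the edges of a graph gives the Heisenberg Hamiltonian of that graph. For graphs with at least four vertices, we prove that this element has no symmetry of any order, apart from the obvious ones, if and only if the graph is prime. This holds for all values of the Casimirs and without any locality assumption. We also prove that the classical Heisenberg magnet on a prime graph, with arbitrary spin lengths, has no rational first integral other than the functions of energy and total spin. Chains, rings and hypercubic lattices of every dimension are covered.
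\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Racah algebra and its commuting families}
The Racah algebra $\cR_n$ is generated by the intermediate Casimirs $C_A$, $A\subset[n]=\{1,\dots,n\}$, in the $n$-fold tensor power of $\cU(\su)$ \cite{GZ,DGVV}. It acts as symmetry algebra of the generic superintegrable system on the sphere \cite{I1}. De Bie, Iliev and Vinet \cite{DIV} realized it in the Bargmann and Barut-Girardello models, and there diagonalized the labelling operators $C_{[2]},\dots,C_{[n]}$.

Commuting families are what connects $\cR_n$ with special functions. Nested Casimirs lead to multivariate Jacobi and Racah polynomials. The more general Gaudin subalgebras \cite{AFV} lead to further orthogonal bases \cite{I2}. All these families consist of second order operators
\[
H_w=\sum_{i<j}w_{ij}C_{ij}.
\]
Given such an operator, one wants to know which further labels are available for its eigenfunctions. This asks for its centralizer. Finding the symmetries of a fixed order is linear algebra, but there is no a priori bound on the order.

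\subsection{Graph Hamiltonians}
Let $w$ be the adjacency matrix of a graph $G$ on $[n]$. Then $H_G=H_w$ is the Heisenberg Hamiltonian of $G$. A set $A$ of vertices is a \emph{module} if each vertex outside $A$ is adjacent to all of $A$ or to none of it. In that case $C_A$ commutes with $H_G$. The graph is \emph{prime} if $n\geq4$ and it has no module with $1<|A|<n$. For instance, a connected triangle-free graph with $n\geq 4$ is prime as soon as no two vertices have the same neighbours. This includes paths with $n\ge4$, cycles with $n\geq5$, and boxes and tori with sides at least $5$ in any dimension.

We show that for a prime graph the centralizer of $H_G$ in $\cR_n$ is
\[
\mC[C_1,\dots,C_n,C_{[n]},H_G],
\]
and that this stays true when the $C_i$ are given arbitrary numerical values. So if $H_G$ commutes with no noncentral intermediate Casimir, it has no nontrivial symmetry of any order.

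The earlier results on these Hamiltonians that we know of restrict the form of the symmetries. Steinigeweg and Schmidt \cite{SS} proved that the classical magnet on $G$ can be integrated by integrals bilinear in the spins exactly when $G$ has no induced path on four vertices; see also \cite{AGK}. For quantum spins of fixed finite dimension, the absence of \emph{local} conserved quantities has been studied extensively, see \cite{GM,Sh,ShS}. In the setting of the Racah algebra we need no restriction on the degree or on the support of a symmetry. Our statement concerns identities in the algebra. It does not extend to its finite-dimensional quotients, as the integrable spin $1/2$ chain shows.

The proof passes to the symbols of the Bargmann model. They define a flow on $(\mC^2)^n$ in which every induced subgraph gives an invariant subspace. We study the normal variational equations along these subspaces. The idea of obstructing integrals in this way is due to Ziglin \cite{Z}, and its Galois-theoretic and higher order forms to Morales-Ruiz, Ramis and Sim\'o \cite{MR,MRS}. The usual procedure, which works along one explicit solution, meets a difficulty here: in a large graph many vertices have the same variational equation, and this produces many spurious invariants. We therefore work over the generic trajectory of a subgraph, which is not explicit, and carry irreducibility together with a cohomological obstruction from three vertices to the whole graph.

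\subsection{Contributions and organization}
For every prime graph we obtain:
\begin{itemize}
\item The centralizer of $H_G$ in $\cR_n$ and in $\cU(\su)^{\otimes n}$, for all values of the Casimirs. Primality is also necessary (Theorem \ref{main}).
\item All differential operators with rational coefficients that commute with $H_G$ in the Bargmann model (Theorem \ref{bargmann}).
\item All rational first integrals of the classical Heisenberg magnet, for all spin lengths (Theorem \ref{classical}).
\item The same centralizers and integrals for very general inhomogeneous couplings (Theorem \ref{weights}).
\end{itemize}

Section 2 introduces the flow. Section 3 proves the irreducibility of its variational equations. Section 4 determines its first integrals by induction over prime graphs, and Section 5 derives the results listed above.

\section{Preliminaries}

\subsection{The Racah algebra}
We work over $\mC$, with $[K_0,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=2K_0$. Put $\cU=\cU(\su)^{\otimes n}$. For $A\subset[n]$, let $K_0^A,K^A_\pm$ be the sums of the generators over the factors in $A$, and let
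\[
C_A=(K_0^A)^2-K_0^A-K_+^AK_-^A .
\]
These elements commute with $K_0^{[n]},K_\pm^{[n]}$ and generate $\cR_n$. For $c\in\mC^n$ we write $\cU_c=\cU/(C_1-c_1,\dots,C_n-c_n)$. The Bargmann model \cite{DIV} realizes the $i$-th factor by
\[
K_-=\partial_{x_i},\qquad K_0=x_i\partial_{x_i}+\nu_i,\qquad K_+=x_i^2\partial_{x_i}+2\nu_ix_i ,
\]
so that $c_i=\nu_i(\nu_i-1)$.

\subsection{The flow on symbols}
For $\xi,\eta\in\mC^2$ put $\br{\xi,\eta}=\xi^1\eta^2-\xi^2\eta^1$, and define $s(\xi)\in\fsl$ by $s(\xi)\eta=\br{\xi,\eta}\xi$. In terms of $\sigma=\operatorname{diag}(1,-1)$ and the matrix units $e=E_{12}$, $f=E_{21}$,
\[
s(\xi)=(\xi^1)^2e-\xi^1\xi^2\sigma-(\xi^2)^2f .
\]
Attach a vector of variables $\psi_i=(\psi_i^1,\psi_i^2)$ to each vertex and write $s_i=s(\psi_i)$. For $S\subset[n]$, let $\cP_S$ be the polynomial ring in the $\psi_i$, $i\in S$. A function is \emph{even} if it is unchanged by each substitution $\psi_i\mapsto-\psi_i$.

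The associated graded algebra of $\cU_c$ is the even part of $\cP_{[n]}$, whatever the value of $c$. The symbols of $K_-,K_0,K_+$ in the $i$-th factor are $(\psi_i^1)^2,\psi_i^1\psi_i^2,(\psi_i^2)^2$, and $\{\psi_i^1,\psi_i^2\}=\frac12$. In the Bargmann model $\psi_i=\sqrt{p_i}\,(1,x_i)$, where $p_i$ is the symbol of $\partial_{x_i}$. Put
\[
h_S=\sum_{\{i,j\}\subset S}w_{ij}\br{\psi_i,\psi_j}^2,\qquad
\mu_S=\sum_{i\in S}s_i,\qquad
q_S=\det\mu_S=\sum_{\{i,j\}\subset S}\br{\psi_i,\psi_j}^2 ,
\]
and define derivations of $\cP_{[n]}$ by
\[
D^i\psi_j=w_{ij}\,s_i\psi_j,\qquad D^S=\sum_{i\in S}D^i .
\]
We drop the subscript from $h,\mu,q$ when $S=[n]$. The symbols of $H_w$ and $C_A$ are $-h$ and $-q_A$, and $\{-h,\cdot\}=D^{[n]}$. The derivation $D^i$ is locally nilpotent. It raises the degree in $\psi_i$ by two and preserves the other partial degrees.

On $\cP_S$, the derivation $D^S$ is the flow of the subgraph induced on $S$. It annihilates $h_S$ and $\mu_S$. Let
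\[
\cA_S=\{F\in\cP_S^{\SL}:\ D^SF=0\}.
\]
For $T\subset S$, setting $\psi_i=0$ for $i\notin T$ defines a \emph{restriction} $\cA_S\to\cA_T$. If $G$ is replaced by its complement, $D^S$ is replaced by $R^S-D^S$, where $R^S\psi_j=\mu_S\psi_j$ for all $j$. Now $R^S$ annihilates all $\SL$-invariants. Hence \emph{in any statement about invariant integrals we may pass to the complement of $G$.}

A triple of vertices is \emph{mixed} if it contains one or two edges. Up to complementation and relabelling, a mixed triple is $T=\{1,2,3\}$ with the single edge $12$. Then
\begin{equation}\label{triple}
D^T\psi_1=-\delta\psi_2,\qquad D^T\psi_2=\delta\psi_1,\qquad D^T\psi_3=0,\qquad \delta=\br{\psi_1,\psi_2}.
\end{equation}
The ring $\cP_T^{\SL}$ is freely generated by the three brackets, and the flow rotates $\br{\psi_1,\psi_3}$ and $\br{\psi_2,\psi_3}$. Therefore $\cA_T=\mC[\delta,q_T]$, and its even part is the polynomial ring $\mC[h_T,q_T]$.

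We call $S$ \emph{rigid} if $\cA_S\to\cA_T$ is injective for some mixed triple $T\subset S$.

\begin{lemma}\label{rigid}
If $S$ is rigid, then the even part of $\cA_S$ is $\mC[h_S,q_S]$, and $\cA_S\to\cA_T$ is injective for every mixed triple $T\subset S$.
\end{lemma}

\begin{proof}
The first claim follows from the description of $\cA_T$. Moreover, $\cA_S$ has transcendence degree two, so it is algebraic over $\mC[h_S,q_S]$. Every nonzero element of $\cA_S$ therefore divides a nonzero polynomial in $h_S,q_S$. Such a polynomial has nonzero restriction to every mixed triple.
\end{proof}

\subsection{Differential Galois groups}
We use the Picard-Vessiot theory of \cite{PS}. Let $(K,D)$ be an algebraically closed differential field of characteristic zero, and consider $D\eta=M\eta$ with $M\in\fsl(K)$. An \emph{invariant line} is spanned by a vector $\eta\in K^2$ with $D\eta-M\eta\in K\eta$. The Galois group is a connected subgroup of $\SL$. Either it is solvable and there is an invariant line, or it equals $\SL$. In the second case we call the equation \emph{irreducible}. Then none of its positive symmetric powers has an invariant line, and in particular none has a nonzero solution over $K$.

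We also need the following form of the Goursat-Kolchin-Ribet argument, cf.\ \cite[\S1.8]{Ka}.

\begin{lemma}\label{goursat}
Let $E,E_1,\dots,E_r$ be such equations. If $E$ is irreducible and not isomorphic over $K$ to any $E_i$, then its Galois group over the Picard-Vessiot field of $E_1\oplus\dots\oplus E_r$ is $\SL$.
\end{lemma}

\begin{proof}
Let $\pi,\pi_i$ be the projections to $\fsl$ of the Lie algebra of the Galois group of $E\oplus E_1\oplus\dots\oplus E_r$. If $\pi(\ker\pi_i)=0$, then $\pi$ and $\pi_i$ differ by an automorphism of $\fsl$, which is inner, and so $E\cong E_i$. Hence $\pi(\ker\pi_i)=\fsl$ for all $i$. Taking iterated commutators gives $\pi(\bigcap_i\ker\pi_i)=\fsl$.
\end{proof}

\section{The variational equations}

\subsection{Two properties}
Let $K_S$ be the algebraic closure of $\Frac\cP_S$, with derivation $D=D^S$. To a \emph{row} $a\in\{0,1\}^S$ we attach the equation
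\[
E_a:\qquad D\eta=M_a\eta,\qquad M_a=\sum_{i\in S}a_is_i .
\]
The row of a vertex $k\notin S$ is $(w_{ki})_{i\in S}$. The vector $\psi_k$ solves the corresponding equation for the derivation $D^S$.

Throughout this section $2-1-m-3$ is an induced path in $G$. We put $T=\{1,2,3\}$ and consider sets $T\subset S\subset[n]\setminus\{m\}$. The row of $m$, on whichever set is under consideration, is denoted by $b$. On $T$ it is $(1,0,1)$.

Let $N_S$ be the Picard-Vessiot field over $K_S$ of the sum of all $E_a$ with $a\ne b$. Let $\Omega_S$ be the algebraic closure of $N_S(\lambda_1,\lambda_2)$, where $\lambda_1,\lambda_2$ are new independent constants. Suppose that $k\notin S$ has row $a\neq b$, and let $\xi_1,\xi_2$ be a basis of solutions of $E_a$ over $N_S$. Then
\begin{equation}\label{embed}
\psi_k\mapsto\lambda_1\xi_1+\lambda_2\xi_2
\end{equation}
embeds the algebraic closure of $\Frac\cP_{S\cup\{k\}}$, with derivation $D^S$, into $\Omega_S$.

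Write $\nabla Y=DY-[M_b,Y]$. A matrix is \emph{exact} if it equals $\nabla Y$ for some $Y\in\fsl(\Omega_S)$. We say that $S$ is \emph{good} if the following two properties hold.
\begin{itemize}
\item[(I)] $E_b$ is irreducible over $\Omega_S$.
\item[(II)] If $a\neq b$ and $\xi\in\Omega_S^2$ is a nonzero solution of $E_a$, then $s(\xi)$ is not exact.
\end{itemize}
Both can be tested over $K_S$.

\begin{lemma}\label{test}
Property {\rm(I)} holds if $E_b$ is irreducible over $K_S$ and not isomorphic over $K_S$ to any $E_a$, $a\ne b$. If {\rm(I)} holds and {\rm(II)} fails for the row $a$, then one of the following occurs.
\begin{itemize}
\item[(i)] There are $0\neq\eta\in K_S^2$, $\kappa\in K_S$ and $Y\in\fsl(K_S)$ with
\begin{equation}\label{line}
D\eta+\kappa\eta=M_a\eta,\qquad \nabla Y+2\kappa Y=s(\eta).
\end{equation}
\item[(ii)] $E_a$ is irreducible over $K_S$, and there is an endomorphism $\Gamma$ of $\fsl$, with entries in $\Frac\cP_S$, such that
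\begin{equation}\label{Gamma}
D\Gamma-(\ad M_b)\Gamma+\Gamma\ad M_a=\Id .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{goursat}, because a connected Galois group is unchanged by algebraic extensions and by new constants.

Assume (I), so that $\nabla$ is injective on $\fsl(\Omega_S)$. Let $W$ be the space of exact solutions of $DZ=[M_a,Z]$. The differential automorphisms of $\Omega_S$ over $K_S$ preserve $W$ and commute with $\nabla^{-1}$. Those which fix $N_S$ have $N_S$ as their fixed field. So $W$ is spanned by elements $Z$ with entries in $N_S$, and for these $\nabla^{-1}Z$ has entries in $N_S$. We may thus regard $W$ as a module for the Galois group of $N_S$ over $K_S$.

If $E_a$ has solvable Galois group, apply Borel's fixed point theorem to the nonempty projective variety of lines in $W$ spanned by some $s(\xi)$. We obtain a solution $\xi$ which spans a Galois-stable line and for which $s(\xi)$ is exact. Then $\xi=\theta\eta$ and $\nabla^{-1}s(\xi)=\theta^2Y$, where $\eta$, $Y$ and $\kappa=D\theta/\theta$ are defined over $K_S$. This is (i).

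Otherwise $W$ is the whole solution space. Then $\nabla^{-1}$ extends linearly to a solution $\Gamma$ of \eqref{Gamma}, which is defined over $K_S$ by equivariance. By (I) this solution is unique, so it is defined over $\Frac\cP_S$.
\end{proof}

\subsection{The case of three vertices}\label{three}

\begin{theorem}\label{base}
The triple $T$ is good.
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} Put $u=(\psi_1-\mathrm{i}\psi_2)/\sqrt2$, $v=(\psi_1+\mathrm{i}\psi_2)/\sqrt2$ and $\Delta=\br{u,v}=\mathrm{i}\delta$. By \eqref{triple}, $Du=-\Delta u$ and $Dv=\Delta v$. Define $z,\tau\in K_T$ by $\psi_3=\sqrt\tau\,(z^{-1}u+zv)$. Then $\tau$, $z^{-1}u$ and $zv$ are constant, and $D=-\Delta\vartheta$ with $\vartheta=z\,d/dz$. Thus $K_T$ is the algebraic closure of $\Bbbk(z)$, where $\Bbbk$ is its field of constants. Note that $\tau$ is transcendental over $\mC$.

In the constant basis $z^{-1}u,zv$, the equation $E_a$ reads
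\begin{equation}\label{explicit}
\vartheta\eta=\Big[\big(\tfrac{a_1+a_2}2+a_3\tau\big)\sigma-\big(\tfrac{a_1-a_2}2z^2+a_3\tau\big)e+\big(\tfrac{a_1-a_2}2z^{-2}+a_3\tau\big)f\Big]\eta .
\end{equation}
After the gauge transformation $\eta\mapsto\operatorname{diag}(z^{-1/2},z^{1/2})\eta$, the matrix of $E_b$ becomes
\[
B=zX_++\tau\sigma+z^{-1}X_-,\qquad X_+=-\tfrac12e+\tau f,\quad X_-=-\tau e+\tfrac12f .
\]
The matrices $X_\pm$ are linearly independent and $\tr X_\pm^2=-\tau\neq0$. For the row $b'=(0,1,1)$ we get the same expression with $X_+'=\frac12e+\tau f$ and $X_-'=-\tau e-\frac12f$.

All linear systems below have Laurent polynomial coefficients. Their algebraic solutions have no poles or branch points outside $0,\infty$, so they are Laurent polynomials in a root of $z$. Exponents in different classes modulo $\mZ$ can be treated separately.

\emph{Step 2: a degree bound.} Let $\rho\in\Bbbk$, let $Y=\sum_{j}Y_jz^{\rho+j}$ be a finite sum over integers $j$ with top coefficient $Y_d\in\fsl(\Bbbk)$, and write $\vartheta Y-[B,Y]=\sum_jZ_jz^{\rho+j}$. Then
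\begin{equation}\label{rec}
Z_j=(\rho+j)Y_j-\tau[\sigma,Y_j]-[X_+,Y_{j-1}]-[X_-,Y_{j+1}].
\end{equation}
If $Z_{d+1}=0$, then $Y_d\in\Bbbk X_+$. If also $Z_d=0$, taking the trace against $X_+$ gives $\rho+d=0$. The same holds for the bottom coefficient, with $X_-$. In particular a solution of $\vartheta Y=[B,Y]$ of this form is constant and lies in $\Bbbk X_+\cap\Bbbk X_-=0$.

\emph{Step 3: irreducibility.} If $E_b$ had two invariant lines over $K_T$, the matrix acting on them by $1$ and $-1$ would satisfy $\nabla Y=0$, contrary to Step 2. A unique invariant line would be defined over $\Bbbk(z^2)$ in the frame \eqref{explicit}. Its slope $\zeta=\eta^1/\eta^2\in\Bbbk(z^2)$ would satisfy
\[
\vartheta\zeta=-(\tfrac12z^2+\tau)+(1+2\tau)\zeta-(\tfrac12z^{-2}+\tau)\zeta^2 ;
\]
the slopes $0$ and $\infty$ are clearly not invariant. If $\zeta$ has positive degree in $z^2$, the last term dominates all others at infinity. Otherwise the first term does. So $E_b$ is irreducible, and by symmetry so is $E_{b'}$.

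The two equations are not isomorphic: the top coefficient of an isomorphism would intertwine $X_+'$ and $X_+$, which have no common eigenvalue. The other six equations are solved at once from \eqref{triple}. For example, for $a=(1,0,0)$ the solutions are $\psi_2$ and $\psi_1+\delta t\psi_2$, where $t=-\Delta^{-1}\log z\notin K_T$. With $\omega^2=1+2\tau$, one finds
\begin{equation}\label{table}
\begin{array}{c|c|c}
a&\text{Galois group}&\text{solutions spanning stable lines}\\\hline
(0,0,0)&1&\text{constant vectors}\\
(1,1,0)&1&\Bbbk u+\Bbbk v\\
(1,0,0),\ (0,1,0),\ (0,0,1)&\mathbb G_a&\psi_2,\ \psi_1,\ \psi_3\text{ respectively}\\
(1,1,1)&\mathbb G_m&z^{\omega}(\omega+1,\omega-1)
\end{array}
\end{equation}
In the last line we use the frame \eqref{explicit}, and $\omega$ is either square root. Property (I) now follows from Lemma \ref{test}.

\emph{Step 4: case {\rm(ii)} of Lemma \ref{test} does not occur.} Here $a=b'$. Work in the gauged frame, and suppose that the top term $\Gamma_dz^d$ of $\Gamma$ has $d\geq0$. Then $(\ad X_+)\Gamma_d=\Gamma_d\ad X_+'$. The only common eigenvalue of $\ad X_+$ and $\ad X'_+$ is $0$, so $\Gamma_d=\gamma X_+\tr(X'_+\,\cdot\,)$ with $\gamma\ne0$. If $d>0$, apply the coefficient of $z^d$ in \eqref{Gamma} to $X'_+$ and take the trace against $X_+$. This gives $d\gamma\tr(X_+^2)\tr(X_+'^2)=0$, which is false. The same argument applies to the bottom term. Hence $\Gamma$ is constant with image in $\Bbbk X_+\cap\Bbbk X_-=0$, contradicting \eqref{Gamma}.

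\emph{Step 5: case {\rm(i)} does not occur.} By \eqref{table}, we must show that $\vartheta Y-[B,Y]$, with $Y$ as in Step 2, cannot be one of
\begin{align}
&\alpha^2ze-\alpha\beta\sigma-\beta^2z^{-1}f,\label{type1}\\
&z^{\rho}\big(-\beta^2zf-\alpha\beta\sigma+\alpha^2z^{-1}e\big).\label{type2}
\end{align}
Here either $\rho=0$ and $(\alpha,\beta)\in\Bbbk^2$ is nonzero, or we are in \eqref{type2} with $\rho=2\omega$ and $(\alpha,\beta)=(\omega+1,\omega-1)$.

By Step 2, $Y=z^\rho(y_+zX_++Y_0+y_-z^{-1}X_-)$. The matrices $Z_{\pm1}$ have no diagonal part, so the off-diagonal part of $Y_0$ commutes with both $X_\pm$. Hence $Y_0=y_0\sigma$. With $t_\pm=2(y_0-\tau y_\pm)$, formula \eqref{rec} gives
\begin{align*}
Z_{1}&=-\tfrac12\big((\rho+1)y_++t_+\big)e+\tau\big((\rho+1)y_+-t_+\big)f,\\
Z_0&=\big(\rho y_0+(\tau^2-\tfrac14)(y_+-y_-)\big)\sigma,\\
Z_{-1}&=-\tau\big((\rho-1)y_-+t_-\big)e+\tfrac12\big((\rho-1)y_--t_-\big)f .
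\end{align*}
For \eqref{type1} we need $t_\pm=y_\pm$, which forces $y_+=y_-$. Then $\alpha\beta=0$ and $\alpha^2=-y_+=-\beta^2$, so $\alpha=\beta=0$.

For \eqref{type2} we need $t_+=-(\rho+1)y_+$ and $t_-=(\rho-1)y_-$. Therefore
\[
(2\tau-\rho-1)y_+=(2\tau+\rho-1)y_-,\quad \beta^2=-2\tau(\rho+1)y_+,\quad \alpha^2=-2\tau(\rho-1)y_- .
\]
If $\rho=0$, then again $y_+=y_-$, $\alpha\beta=0$ and $\alpha^2=-\beta^2$. If $\rho=2\omega$, we obtain
\[
(\omega^2-2\omega-2)(2\omega-1)(\omega-1)^2=(\omega^2+2\omega-2)(2\omega+1)(\omega+1)^2 .
\]
The two polynomials differ at $1$, and $\omega$ is transcendental over $\mC$. This proves (II).
\end{proof}

\subsection{Adding a vertex}

\begin{theorem}\label{step}
Let $S$ be good, and let $k\notin S$ be a vertex whose row on $S$ differs from $b$. Then $S'=S\cup\{k\}$ is good.
\end{theorem}

\begin{proof}
Let $L$ be the algebraic closure of $\Frac\cP_{S'}$. With the derivation $D^S$, we view it inside $\Omega_S$ through \eqref{embed}. The substitution $\psi_k\mapsto\epsilon\psi_k$ extends to an embedding of $K_{S'}$ into the field of Puiseux series in $\epsilon$ over $L$. Under this embedding,
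\[
D^{S'}\mapsto D^S+\epsilon^2D^k,\qquad M_a\mapsto M_{a|S}+\epsilon^2a_ks_k .
\]
In the rest of the proof $\nabla$, exactness, (I) and (II) refer to $S$, unless stated otherwise. By (II), $s_k$ is not exact.

\emph{Step 1: property {\rm(I)} for $S'$.} The leading coefficient of a vector spanning an invariant line of $E_b$ over $K_{S'}$ would span an invariant line over $L$. This is excluded by (I).

Next let $g=\epsilon^rg_r+\cdots$, with $g_r\neq0$, be an isomorphism from $E_a$ to $E_b$, where $a\neq b$. Then $D^Sg_r=M_{b|S}g_r-g_rM_{a|S}$. If $a|S\neq b|S$, then $g_r$ sends some solution of $E_{a|S}$ to a nonzero solution of $E_{b|S}$ over $\Omega_S$, contrary to (I). So $a|S=b|S$ and $a_k\neq b_k$. By (I), $g_r$ is a nonzero constant scalar. The traceless part of the equation at order $\epsilon^{r+2}$ says that $(b_k-a_k)g_rs_k$ is exact, a contradiction. By Lemma \ref{test}, (I) holds for $S'$. It remains to exclude the two cases of that lemma for $S'$.

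\emph{Step 2: case {\rm(i)}.} Multiplying $\eta$ and $Y$ by powers of $\epsilon$, we may assume that $\eta$ has order $0$. Then $\kappa$ has order at least $0$. So has $Y$, since otherwise its leading coefficient would span an invariant line for $\nabla$. Hence the constant terms $\eta_0,\kappa_0,Y_0$ satisfy \eqref{line} over $L$ for the rows $a|S$ and $b|S$. By (I), $a|S\neq b|S$. Thus $E_{a|S}$ has a basis of solutions over $\Omega_S$, and its invariant line $\Omega_S\eta_0$ contains a nonzero solution $\theta\eta_0$, with $D^S\theta=\kappa_0\theta$. Then $s(\theta\eta_0)=\nabla(\theta^2Y_0)$, contrary to (II).

\emph{Step 3: case {\rm(ii)}.} Expand $\Gamma=\sum_{j\geq r}\epsilon^j\Gamma_j$ with $\Gamma_r\neq0$. Each $\Gamma_j$ is rational and homogeneous of degree $j$ in $\psi_k$. By \eqref{Gamma} we have $r\leq0$ and
\[
D^S\Gamma_r-(\ad M_{b|S})\Gamma_r+\Gamma_r\ad M_{a|S}=\delta_{r,0}\Id .
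\]
If $a|S\neq b|S$, then $\nabla(\Gamma_rs(\xi))=\delta_{r,0}\,s(\xi)$ for all solutions $\xi$ of $E_{a|S}$. For $r=0$ this contradicts (II). For $r<0$ it gives $\Gamma_r=0$, because $\nabla$ is injective and the $s(\xi)$ span $\fsl(\Omega_S)$.

Hence $a|S=b|S$ and $a_k\ne b_k$. The module $\operatorname{End}(\fsl)$ is the sum of irreducibles of dimensions $1,3,5$. By (I) the last two components of $\Gamma_r$ vanish. So $\Gamma_r=\gamma\Id$ with $\gamma\neq0$ and $D^S\gamma=\delta_{r,0}$. Now take the three-dimensional component of \eqref{Gamma} at order $\epsilon^{r+2}$ and divide by $b_k-a_k$. We obtain
\begin{equation}\label{gs}
\nabla Y=\gamma\, s(\psi_k),
\end{equation}
where $Y$ is rational and homogeneous in $\psi_k$. If $r<0$, then $\gamma$ is constant and $s_k$ is exact. Therefore $r=0$ and $D^S\gamma=1$.

The function $\gamma$ must depend on $\psi_k$. Indeed, on real vectors $(\psi_i)_{i\in S}$ the flow of $D^S$ preserves Lebesgue measure. It also preserves $\sum_{i\in S}|\psi_i|^2$, the difference of the off-diagonal entries of $\mu_S$. Almost every point is thus recurrent, and no element of $\Frac\cP_S$ can have derivative $1$.

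By homogeneity and \eqref{embed}, we may put $\psi_k=\lambda\xi_1+\xi_2$ in \eqref{gs}, where $\lambda=\lambda_1/\lambda_2$. Then $\gamma$ and $Y$ are rational in $\lambda$ over $N_S$, and $\gamma$ depends on $\lambda$. After exchanging $\xi_1$ and $\xi_2$ if necessary, $\gamma$ has a finite pole $\lambda_0$, algebraic over $N_S$. Let $\gamma_0(\lambda-\lambda_0)^{-d}$ be its leading term there. The equation $D^S\gamma=1$ gives first $D^S\lambda_0=0$ and then $D^S\gamma_0=0$. The coefficient of $(\lambda-\lambda_0)^{-d}$ in \eqref{gs} now shows that $s(\lambda_0\xi_1+\xi_2)$ is exact. This contradicts (II).
\end{proof}

From now on $P_4$ means an induced path on four vertices.

\begin{theorem}\label{one}
If $G$ is prime and the vertex $m$ lies in a $P_4$, then the restriction $\cA_{[n]}\to\cA_{[n]\setminus\{m\}}$ is injective.
\end{theorem}

\begin{proof}
Complementation exchanges the ends and the middle vertices of a $P_4$, so we may assume the setting of this section. By Theorem \ref{base} there is a maximal good set $S$. By Theorem \ref{step}, all vertices outside $S$ have the row $b$ on $S$. They form a module, and hence $S=[n]\setminus\{m\}$.

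Let $F\ne0$ be in the kernel. Its term of lowest degree in $\psi_m$ has positive degree and is annihilated by $D^S$. It is therefore a nonzero solution over $K_S$ of a positive symmetric power of the self-dual equation $E_b$. This contradicts (I).
\end{proof}

\section{First integrals of the flow}

\subsection{Adding two vertices}
Deleting one vertex from a prime graph need not leave a prime graph. We therefore need a second inductive step. A vertex $x\notin S$ is a \emph{twin} of $j\in S$ over $S$ if $w_{xi}=w_{ji}$ for all $i\in S\setminus\{j\}$.

\begin{lemma}\label{two}
Let $G$ be prime, and let $[n]=S\sqcup\{x,y\}$ with $S$ rigid. Suppose that $x$ is a twin of $j$ over $S$, that $w_{yx}\neq w_{yj}$, and that
\begin{itemize}
\item[(a)] some triple $T\subset S$ containing $j$ forms a $P_4$ with $y$;
\item[(b)] some triple $T'=\{j,i,l\}\subset S$ satisfies $w_{jx}\neq w_{ji}\neq w_{il}$.
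\end{itemize}
Then $[n]$ is rigid.
\end{lemma}

\begin{proof}
Put $\varphi=\br{\psi_j,\psi_x}$. For the derivation $D^S$, the vectors $\psi_j$ and $\psi_x$ solve the same equation. So $D^S\varphi=0$, and the substitution $\psi_x=\psi_j$ commutes with $D^S$. A polynomial that is homogeneous in $\psi_x$ vanishes under this substitution exactly when $\varphi$ divides it.

We first claim that the term of lowest degree in $\psi_x$ of a nonzero element of $\cA_{S\cup\{x\}}$ has the form $g\varphi^r$ with $g\in\cA_S$. Write this term as $\Phi\varphi^r$ with $\varphi\nmid\Phi$. Then $D^S\Phi=0$, and $\Phi|_{\psi_x=\psi_j}$ is a nonzero element of $\cA_S$. By Lemma \ref{rigid}, it remains nonzero on the mixed triple $T'$. Pass to the complement if necessary so that $T'$ has one edge. By (b), the row of $x$ on $T'$ is then in the third line of \eqref{table}. Its Galois group is $\mathbb G_a$ and fixes $\psi_j$. A binary form of positive degree that is invariant under this group vanishes at $\psi_j$. Hence $\Phi$ has degree zero in $\psi_x$, as claimed.

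Now suppose that $0\ne F\in\cA_{[n]}$ restricts to zero on $T$. By Theorem \ref{one}, $F|_{\psi_y=0}\ne0$. Its lowest term is $g\varphi^r$, and $g|_T\neq0$ by Lemma \ref{rigid}. In particular $r\geq1$.

Restrict everything to $T\cup\{x,y\}$. Complementing if necessary, we can apply Theorem \ref{base} with $m=y$. The rows of $x$ and $y$ on $T$ differ, since the equation of $x$ has the solution $\psi_j$. Let $F_{d,d'}$ be the component of $F$ of degree $d$ in $\psi_x$ and $d'$ in $\psi_y$. Then
\[
D^TF_{d,2}+D^xF_{d-2,2}+D^yF_{d,0}=0 .
\]
By (I) and \eqref{embed}, $D^T$ is injective on quadratic forms in $\psi_y$ with coefficients in $\cP_{T\cup\{x\}}$. Since $F_{d,0}=0$ for $d<r$, induction gives $F_{d,2}=0$ for $d<r$. For $d=r$ we find
\[
D^TF_{r,2}=-\varphi^{r-1}\Big(rg\,(w_{yj}-w_{yx})\br{\psi_y,\psi_j}\br{\psi_y,\psi_x}+\varphi\,D^yg\Big).
\]
The expression in parentheses is not divisible by $\varphi$. Write $F_{r,2}=\varphi^{r'}Q$ with $\varphi\nmid Q$, and let $\overline Q\neq0$ be the value of $Q$ at $\psi_x=\psi_j$. By injectivity $D^T\overline Q\ne0$, so $\varphi\nmid D^TQ$. Hence $r'=r-1$ and
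\[
D^T\overline Q=-rg\,(w_{yj}-w_{yx})\br{\psi_y,\psi_j}^2 .
\]
If we write $\overline Q=\br{\psi_y,Y\psi_y}$ with $Y\in\fsl(\cP_T)$, this reads $\nabla Y=rg(w_{yj}-w_{yx})\,s(\psi_j)$. Since $g$ is a nonzero constant of $K_T$, this contradicts (II).
\end{proof}

\subsection{Induction over prime graphs}
We call a set of vertices prime if it induces a prime graph. We use two classical facts. Every prime graph contains a $P_4$ \cite{Su}. If $S$ is a prime subset of a prime graph and omits at least two vertices, then $S\cup\{x,y\}$ is prime for some distinct $x,y\notin S$ \cite{ER}.

The \emph{bull} is the prime graph formed by a $P_4$ and a fifth vertex adjacent exactly to its two middle vertices. The next lemma is known, see \cite{CI}. We include its short proof.

\begin{lemma}\label{nose}
In a prime graph at most one vertex lies in no $P_4$, and such a vertex lies in an induced bull.
\end{lemma}

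\begin{proof}
Let $m$ be such a vertex, $N$ its set of neighbours and $N'$ its set of non-neighbours. A connected component of $N'$ with at least two vertices is not a module. So it would contain an edge $ii'$ such that some $k\in N$ is adjacent to $i$ but not to $i'$. Then $m-k-i-i'$ would be a $P_4$. Thus $N'$ has no edges, and by complementation $N$ is a clique. Any $P_4$ therefore has its middle vertices in $N$ and its ends in $N'$, and forms a bull with $m$.

Let $m'$ be a second such vertex. After complementing we may assume that it is adjacent to $m$. The closed neighbourhoods of $m$ and $m'$ are cliques, so they coincide. Then $\{m,m'\}$ is a module, which is impossible.
\end{proof}

\begin{theorem}\label{primerigid}
If $G$ is prime, then $[n]$ is rigid.
\end{theorem}

\begin{proof}
We use induction on $n$. A $P_4$ is rigid by Theorem \ref{one}. For the bull with path $1-2-3-4$ and fifth vertex $5$, apply Lemma \ref{two} with $S=T=\{2,3,4\}$, $x=5$, $y=1$ and $(j,i,l)=(2,4,3)$.

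For any other $G$, choose a subset $S_0$ as follows. If some vertex lies in no $P_4$, let $S_0$ be a bull containing it. Otherwise let $S_0$ be any $P_4$. Let $S$ be maximal among the proper prime subsets containing $S_0$. It is rigid by induction, and it omits one or two vertices by \cite{ER}. If it omits one, that vertex lies in a $P_4$ by Lemma \ref{nose}, and Theorem \ref{one} concludes the proof.

Let $[n]=S\sqcup\{x,y\}$. Neither $S\cup\{x\}$ nor $S\cup\{y\}$ is prime. Hence each of $x,y$ has a constant row on $S$ or is a twin over $S$. The rows are not both constant, because $S$ is not a module. So we may assume that $x$ is a twin of $j\in S$. Since $\{j,x\}$ and $\{j,x,y\}$ are not modules, we have $w_{yx}\neq w_{yj}$, and $y$ is not a twin of $j$. Condition (b) of Lemma \ref{two} holds, because every vertex of $S$ has a neighbour and a non-neighbour in $S$.

For condition (a), note that exchanging the roles of $j$ and $x$ replaces $S$ by an isomorphic graph and changes only the entry $w_{yj}$ in the row of $y$. So we are free to choose $w_{yj}$. Let $N$ and $N'$ be the sets of neighbours and non-neighbours of $j$ in $S$. As $y$ is not a twin of $j$, we may assume after complementing that $J=\{i\in N: w_{yi}=0\}$ is nonempty. The set $J\cup\{j\}$ is not a module of $S$, so one of the following holds.
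\begin{itemize}
\item Some $i\in J$ is adjacent to some $l\in N'$. Then we choose $w_{yj}\neq w_{yl}$.
\item Some $i\in J$ is not adjacent to some $l\in N\setminus J$. Then we choose $w_{yj}=0$.
\end{itemize}
In both cases $\{j,i,l,y\}$ is a $P_4$, and Lemma \ref{two} applies.
\end{proof}

\subsection{Non-invariant and rational integrals}
We write $\mC[h,\mu]$ for the algebra generated by $h$ and the three entries of $\mu$. These four functions are algebraically independent, even after restriction to a mixed triple $T$. Indeed, $h_T$ and $\det\mu_T$ are independent invariants, and a generic $\SL$-orbit of $\mu_T$ has dimension two.

\begin{theorem}\label{null}
If $G$ is prime, the even polynomials annihilated by $D^{[n]}$ form the algebra $\mC[h,\mu]$.
\end{theorem}

\begin{proof}
These polynomials form a locally finite $\SL$-module on which $-1$ acts trivially. It is spanned by the coefficients of \emph{covariants}. By this we mean $\SL$-invariant polynomials $\Phi(\psi,\eta)$, homogeneous of some degree $2r$ in an auxiliary vector $\eta$, whose coefficients are even integrals. The derivation $\Lambda$ given by $\Lambda\eta=\mu\eta$, $\Lambda\psi_i=0$ maps covariants to covariants. Fix a triple $T$ with two edges.

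Suppose that a covariant $\Phi$ vanishes on $T$. Let $(\cdot,\cdot)$ be the invariant pairing of binary forms. The elements $(\Phi,\Lambda^d\Phi)$ lie in $\cA_{[n]}$ and vanish on $T$, so they are zero by Theorem \ref{primerigid} and Lemma \ref{rigid}. Over the quadratic extension generated by $\sqrt{-q}$, decompose $\Phi=\sum_j\Phi_j$ along the one-dimensional eigenspaces of $\Lambda$, with eigenvalues $j\sqrt{-q}$. A Vandermonde determinant gives $(\Phi_{-j},\Phi_j)=0$ for each $j$. So one of $\Phi_{\pm j}$ vanishes. The two are conjugate, and hence $\Phi=0$.

Now let $\Phi$ be any covariant. On $\cP_T$ we have $D^T=R^T-D'$, where $D'$ is the flow \eqref{triple} of the complementary triple. The derivations $R^T$ and $D'$ commute. Over $\mC(\delta,\sqrt{-q_T})$ they are diagonalizable, with eigenvalues in $\mZ\sqrt{-q_T}$ and $\mathrm{i}\mZ\delta$ respectively. Hence $D^T\Phi|_T=0$ implies $R^T\Phi|_T=0$. By invariance of $\Phi$, this says that $\Lambda\Phi$ vanishes on $T$. Therefore $\Lambda\Phi=0$, that is, $\Phi=g\br{\eta,\mu\eta}^r$ with $g\in\Frac\cP_{[n]}$. The entries of $\mu$ have no common factor, so $g$ is a polynomial. It is an even element of $\cA_{[n]}$, and thus lies in $\mC[h,q]$.
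\end{proof}

The following lemma holds for arbitrary complex couplings $w$.

\begin{lemma}\label{norm}
Let $P/Q$ be a rational function in lowest terms annihilated by $D=D^{[n]}$. Then
\[
\widetilde Q=\prod_{\varepsilon\in\{\pm1\}^n}Q(\varepsilon_1\psi_1,\dots,\varepsilon_n\psi_n)
\]
is annihilated by $D$. In particular, every even rational integral is a quotient of even polynomial integrals.
\end{lemma}

\begin{proof}
We have $DQ=\kappa Q$ for a polynomial $\kappa$. Comparing highest and lowest degrees shows that $\kappa$ is homogeneous of degree two. Sign changes commute with $D$, and summing over them removes the mixed terms of $\kappa$. So $D\widetilde Q=\sum_i\kappa_i(\psi_i)\widetilde Q$ with quadratic forms $\kappa_i$. The part $Q_i$ of $\widetilde Q$ of top degree in $\psi_i$ satisfies $D^iQ_i=\kappa_iQ_i$. As $D^i$ is locally nilpotent and $D^i\kappa_i=0$, we get $\kappa_i=0$.
\end{proof}

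\section{Symmetries of the Hamiltonian}

We can now prove our main result.

\begin{theorem}\label{main}
Let $G$ be a prime graph. The following statements hold in $\cU$, and also in $\cU_c$ for every $c\in\mC^n$.
\begin{itemize}
\item[(a)] The centralizer of $H_G$ is generated by $H_G$, $K_0^{[n]}$, $K_\pm^{[n]}$ and the $C_i$.
\item[(b)] An element of the Racah algebra commutes with $H_G$ if and only if it is a polynomial in $H_G$, $C_{[n]}$ and the $C_i$.
\end{itemize}
If $n\geq4$ and $G$ is not prime, then {\rm(b)} fails for some intermediate Casimir.
\end{theorem}

\begin{proof}
If $F\in\cU_c$ commutes with $H_G$, its symbol is an even integral of $D^{[n]}$. By Theorem \ref{null}, we can lower the order of $F$ by subtracting an ordered polynomial in $H_G,K_0^{[n]},K_\pm^{[n]}$. Induction on the order gives (a). If $F$ belongs to the Racah algebra, its symbol is also $\SL$-invariant and lies in $\mC[h,q]$. This gives (b).

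The graded algebra of $\cU$ is free over the polynomial ring in the symbols of the $C_i$. Let $I$ be the ideal generated by these symbols. Then $I^r/I^{r+1}$ is a direct sum of copies of the even part of $\cP_{[n]}$, indexed by the monomials of degree $r$ in the $C_i$. The bracket with the symbol of $H_G$ acts on each copy as $D^{[n]}$. So a homogeneous integral in $I^r$ can be moved into $I^{r+1}$ by subtracting a polynomial of the same degree in the symbols of the stated generators. The process ends for degree reasons, and we conclude as before.

Finally let $A$ be a module with $1<|A|<n$. The element $C_A$ commutes with $C_{ij}$ when $i,j$ are both inside or both outside $A$, and with $\sum_{i\in A}C_{ik}$ for $k\notin A$. Hence it commutes with $H_G$. If it is a polynomial as in (b), then $q_A$ is a linear combination of $h$ and $q$. In that case $G$ or its complement consists of a clique on $A$ and isolated vertices. As $n\geq4$, there is a pair $A'\neq A$ contained in $A$ or disjoint from it. This pair is a module, and $q_{A'}$ is not a combination of $h$ and $q$.
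\end{proof}

In particular, each prime graph gives a maximal Abelian subalgebra of $\cR_n$ with a single noncentral generator. A labelling Abelian algebra has $n-2$ of them.

In the Bargmann model one can allow symmetries that do not come from the enveloping algebra.

\begin{theorem}\label{bargmann}
Let $G$ be prime and $\nu\in\mC^n$. Every differential operator in $x_1,\dots,x_n$ with rational coefficients that commutes with $H_G$ in the Bargmann model is a polynomial in $H_G$, $K_0^{[n]}$ and $K_\pm^{[n]}$.
\end{theorem}

\begin{proof}
The principal symbol is an even homogeneous rational integral $P/Q$ of $D^{[n]}$, which we write in lowest terms in the $\psi_i$. By Lemma \ref{norm} and Theorem \ref{null}, $\widetilde Q$ is a homogeneous element of $\mC[h,\mu]$. The symbol is polynomial in $p$, so for generic $x$ the function $\widetilde Q$ has no zeros with $p_1\cdots p_n\neq0$. It is therefore a function of $x$ times a monomial in $p$. If its degree were positive, it would vanish on some subspace $\psi_i=0$. This is impossible, because $[n]\setminus\{i\}$ contains three vertices of a $P_4$, and these form a mixed triple. So $Q$ is constant and the symbol lies in $\mC[h,\mu]$. We conclude by induction on the order.
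\end{proof}

Next consider the classical Heisenberg magnet
\[
\dot{\mathbf s}_i=\sum_jw_{ij}\,\mathbf s_j\times\mathbf s_i,\qquad \mathbf s_i\cdot\mathbf s_i=r_i^2 ,
\]
with energy $\mathcal H=\sum_{i<j}w_{ij}\,\mathbf s_i\cdot\mathbf s_j$ and total spin $\mathbf S=\sum_i\mathbf s_i$.

\begin{theorem}\label{classical}
Let $G$ be prime and let $r_1,\dots,r_n>0$. The polynomial first integrals of the magnet form the algebra $\mC[\mathcal H,\mathbf S]$, and its rational first integrals form the field $\mC(\mathcal H,\mathbf S)$.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the coordinate ring of the complexified product of spheres, filtered by degree. Identify $\mathfrak{so}_3(\mC)$ with $\fsl$. The graded algebra of $\mathcal O$ is then the even part of $\cP_{[n]}$, and the flow induces a nonzero multiple of $D^{[n]}$. The first claim follows from Theorem \ref{null} by induction on the degree.

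The degree defines a valuation on $\Frac\mathcal O$ whose residue field has transcendence degree $2n-1$. Let $\mathcal F$ be the field of rational integrals, and let $d$ be its transcendence degree. Residues that are algebraically independent over the residue field of $\mathcal F$ lift to elements independent over $\mathcal F$. So the residue field of $\mathcal F$ has transcendence degree at least $(2n-1)-(2n-d)=d-1$. By Lemma \ref{norm} and Theorem \ref{null}, it consists of homogeneous elements of degree zero of $\mC(h,\mu)$. Hence $d-1\leq3$.

Every $F\in\mathcal F$ is thus algebraic over $\mC(\mathcal H,\mathbf S)$. For some nonzero $g\in\mC[\mathcal H,\mathbf S]$, the product $gF$ is integral over the normal ring $\mathcal O$. It is then a polynomial integral, and the second claim follows from the first.
\end{proof}

Finally, we allow unequal couplings.

\begin{theorem}\label{weights}
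Let $\mathcal W$ be an affine space of complex couplings that contains the adjacency matrix of a prime graph. For $w\in\mathcal W$ outside a countable union of proper algebraic subsets, statements {\rm(a)} and {\rm(b)} of Theorem \ref{main} and the conclusion of Theorem \ref{classical} hold for the couplings $w$. The exceptional set does not depend on $c$ or on the lengths $r_i$.
\end{theorem}

\begin{proof}
On even polynomials of a fixed degree, $D^{[n]}$ depends linearly on $w$. So on a nonempty Zariski open subset of $\mathcal W$, the dimension of its kernel is at most its value for the prime graph. For nonconstant $w$, the functions $h$ and $\mu$ are algebraically independent, so $\mC[h,\mu]$ already accounts for this dimension. Intersecting these open sets over all degrees gives the conclusion of Theorem \ref{null} for $w$. The proofs of the stated results use no other property of $w$.
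\end{proof}

This applies almost surely to independent random couplings with continuous distributions on the edges of a prime graph. It also applies to $H_G+tH_{G'}$ with $G$ prime, $G'$ any graph and $t$ transcendental, since in that case the exceptional sets are defined over $\mathbb Q$.

\section{Conclusions and outlook}

We have determined which graph Hamiltonians in the Racah algebra have a nontrivial symmetry. For $n\geq4$, a symmetry of some order exists only if one of second order exists, and this happens exactly when the graph has a module with $1<|A|<n$. The answer does not depend on the spins. The same analysis shows that energy and total spin generate all rational conservation laws of the classical magnet on a prime graph.

We have not determined the exceptional set in Theorem \ref{weights}. It can be nonempty, as the Gaudin Hamiltonians show. To find it with our method, one would need an analogue of Theorem \ref{base} for triples with three distinct couplings, where the flow is elliptic. Other questions that we leave open are the full centralizer for graphs that are not prime, the existence of real analytic first integrals, and the corresponding problem for the Bannai-Ito algebra.

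\end{document}
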